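\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{nota}[prop]{Notation}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\G{\mathbb G}
\def\a{\alpha}\def\b{\beta}\def\s{\sigma}\def\t{\theta}\def\f{\varphi}
\def\fg{\mathfrak g}\def\cA{\mathcal A}\def\pt{{\rm pt}}
\def\Ph{\widehat\Phi}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ad}{ad}
\newcommand{\scal}[1]{\langle #1\rangle}

\begin{document}

\title{On the quantum connection of adjoint varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the quantum connection of an adjoint or coadjoint variety of
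Picard number one is, up to a trivial connection, the Fourier transform of a
Frenkel--Gross connection. This extends the quantum Satake correspondence
beyond minuscule varieties, in particular to type $E_8$. We deduce the
eigenvalues of the hyperplane class, and a closed formula for the strange
duality involution on every Schubert class.
\end{abstract}

\section{Introduction}

Let $X=G/P$ be a rational homogeneous space of Picard number one, with
hyperplane class $h$. Its quantum connection is the connection
$d+(h*)\,dq/q$ on the trivial bundle with fibre $H^*(X,\C)$ over $\C^*$.
When $X$ is minuscule, it has a description in Lie theory, known as the
quantum Satake correspondence (see \cite{GM} and \cite{LT}). The cohomology
of $X$ is then a representation of $G$, and $h$ acts as $f+qe$, where $f$ is
a principal nilpotent element and $e$ a highest root vector. Thus the quantum
connection is the rigid connection of E.~Frenkel and B.~Gross \cite{FG},
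which X.~Zhu \cite{Z} identified with the Kloosterman connection of
\cite{HNY}. T.~Lam and N.~Templier \cite{LT} derived the mirror theorem for
minuscule varieties from this link with the geometric Langlands program.

This picture leaves out $E_8$, $F_4$ and $G_2$, which have no minuscule
representation. The next class of varieties, present in all types, is that of
adjoint and coadjoint varieties, whose quantum cohomology was studied by
P.-E.~Chaput and N.~Perrin \cite{CP}. Their Schubert classes are indexed by
roots, so that the zero weight space of the natural candidate representation
is missing from the cohomology. Our main result is that the correspondence
nevertheless holds, after a Fourier transform. In the whole paper $X$ is an
adjoint or coadjoint variety attached to a fundamental weight, and $c$ is its
index.

\begin{theo}\label{theo-fourier}
There are a finite dimensional representation $V$ of an affine Kac--Moody
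algebra, with cyclic element $F+zE$, and an isomorphism
$H^*(X,\C)\simeq V/\ker F$ under which
$$h*{}=(1-qE)^{-1}F.$$
The Fourier transform of the Frenkel--Gross connection $d+(F+zE)\,dz/z$,
with dual variable $1/q$, is an extension of the quantum connection of $X$ by
a trivial connection.
\end{theo}

We prove an equivariant version (Propositions \ref{prop-resolvent} and
\ref{prop-fourier}). If $X$ is coadjoint, $V$ is the representation of $G$
in which $X$ is embedded. In particular, in types $D$ and $E$ we get
$$H^*(X,\C)=\fg/\ker(\ad f)\quad\textrm{and}\quad
h*{}=(1-q\ad e)^{-1}\ad f .$$
If $X$ is not coadjoint, the affine algebra is twisted. As a first
application we decompose the quantum connection of coadjoint varieties into
irreducible ones (Corollary \ref{coro-irred}). As a second one, we express
the eigenvalues of $h$ in terms of the mass matrix of the affine Toda system.

\begin{theo}\label{theo-spectrum}
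The characteristic polynomial of $h*$ is $x^\nu\prod_{k=1}^N(x^c-b_kq)$,
where the $b_k$ are real and $b_k^2=\mu_k^{c+1}/\kappa$. Here the $\mu_k>0$
are the eigenvalues of the mass matrix of Definition \ref{defi-mass}, and
$\kappa$ is an explicit rational number.
\end{theo}

We finally turn to strange duality. For (co)minuscule varieties, complex
conjugation induces a degree reversing involution $\iota$ of the localised
quantum cohomology, which permutes the Schubert classes up to scalars and
powers of $q$ (see \cite{CMP2}, \cite{CMP3}). Chaput and Perrin proved that
$\iota$ also exists for adjoint non coadjoint varieties, that it no longer
has this property, and they left open the problem of computing it. We solve
this problem. Write $\s^\vee$ for the Poincar\'e dual of a Schubert class
$\s$.

\begin{theo}\label{theo-duality}
Let $X$ be adjoint and not coadjoint. The class $M=q^{-2}\,h*\pt$ has
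positive eigenvalues, and for any Schubert class $\s$ of degree $d$ we have
$$\iota(\s)=\zeta_\s\,(M/\kappa)^{d/c}*M^{-\lfloor d/c\rfloor}
*\s^\vee*\pt^{-1},$$
where $\zeta_\s$ is an explicit positive rational number.
\end{theo}

A formula of the same kind holds for all our varieties once $h$ is inverted
(Proposition \ref{prop-duality}). It also gives a uniform proof that the
spectrum of the quantum cohomology is reduced away from $h=0$, a fact obtained
case by case in \cite{CP} and \cite{PS}.

Our starting point is the form of the quantum Chevalley formula found in
\cite{CP}. The model we use for $V$ is the affine version of Lusztig's
construction of the adjoint representation (see \cite{Ge} and \cite{BFKL}).
That cyclic elements are normal operators is an idea of B.~Kostant
\cite{K1}; for its relation with Toda masses see \cite{FLO} and \cite{K2}.
Our methods are specific to adjoint and coadjoint varieties. They do not
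settle the other question left open in \cite{CP}, namely the classification
of all $G/P$ with semi-simple small quantum cohomology.

\tableofcontents

\section{Adjoint varieties and affine root systems}

\subsection{First definitions}

Let $G$ be a simple group and $\varpi$ its highest root or its highest short
root. The associated variety $X=G/P$ is called adjoint in the first case and
coadjoint in the second. We assume that $\varpi$ is a fundamental weight. This
excludes type $A$ and the adjoint variety of type $C$, which is a projective
space. In simply laced types all roots are considered short, and $X$ is both
adjoint and coadjoint.

\begin{nota}
(\i) Let $\Delta$ be the root system of $G$ if $X$ is coadjoint, and the dual
root system otherwise. Let $\a_1,\dots,\a_r$ be its simple roots, $\Phi$ its
set of short roots and $\t$ the highest short root. We normalise the scalar
product by $(\t,\t)=2$.

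(\i\i) Let $\f$ be the highest root of $\Delta$ if $X$ is coadjoint, and let
$\f=\t$ if $X$ is adjoint. We add a vector $\delta$ orthogonal to everything
and set $\a_0=\delta-\f$ and $I=\{0,\dots,r\}$. Then
$a_{ij}=\scal{\a_j,\a_i^\vee}$ is an affine Cartan matrix, whose short real
roots are the elements of $\Ph=\Phi+\Z\delta$. We denote by $J\subset I$ the
set of short nodes and by $\hgt$ the height, with $\hgt\a_i=1$ for $i\in I$.

(\i\i\i) We set $m_i=1$ if $X$ is coadjoint and $m_i=(\a_i,\a_i)/2$ if $X$ is
adjoint. In both cases $m_i=1$ for $i\in J\cup\{0\}$. We define $n_i$ by
$n_0=1$ and $\f^\vee=\sum_{i\geq1}m_in_i\a_i^\vee$. For $i\geq 1$ the $n_i$
are the coefficients of the coroot of the highest root of $G$.

(\i v) For $\a\in\Phi$ we set $\epsilon(\a)=0$ if $\a>0$ and $\epsilon(\a)=1$
if $\a<0$.
\end{nota}

\begin{fact}[{\cite[Section 2]{CP}}]\label{fact-classes}
The map $w\mapsto w(\t)$ indexes the Schubert classes $\s_\a$ by
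$\a\in\Phi$. We have $\s_\t=1$, $\s_{-\t}=\pt$, $\s_\a^\vee=\s_{w_0(\a)}$ and
$$\deg\s_\a=\hgt(\t-\a)-\epsilon(\a),\qquad \deg q=c=\hgt\f .$$
\end{fact}

We set $\s_{\a-d\delta}=q^d\s_\a$. Since $\hgt\delta=c+1$, the height of
$\pi\in\Ph$ is never divisible by $c+1$, and
\begin{equation}\label{equa-degree}
\deg\s_\pi=\hgt(\t-\pi)+\lfloor \hgt\pi/(c+1)\rfloor .
\end{equation}
The elements of $\Ph$ of height $\pm1$ modulo $c+1$ are the
$\pm\a_j+n\delta$ with $j\in J$ and $n\in\Z$.

\subsection{Quantum Chevalley formula}

The next formula is essentially that of \cite[Section 2.4]{CP}. Since
everything depends on its exact coefficients, we include a proof.

\begin{prop}\label{prop-chevalley}
Let $H$ be the operator $h*$ and let $\pi\in\Ph$. Then
$$H\s_\pi=\begin{cases}
\displaystyle\sum_{i\in J}|a_{ij}|\,\s_{-\a_i+n\delta}
&\textrm{if $\pi=\a_j+n\delta$ with $j\in J$,}\\[4mm]
\displaystyle\sum_{i\in I,\ \scal{\pi,\a_i^\vee}=1}m_i\,\s_{\pi-\a_i}
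&\textrm{otherwise.}
\end{cases}$$
\end{prop}

\begin{proof}
We may assume $\pi=\a\in\Phi$. For $\b\in\Delta$ with $(\a,\b)>0$, set
$d(\b)=\scal{\a,\b^\vee}$ if $X$ is coadjoint and $d(\b)=(\a,\b)$ if $X$ is
adjoint. By \cite[Theorem 10.1]{FW}, $H\s_\a$ is the sum of those terms
$d(\b)\s_{\pi'}$, with $\pi'=s_\b(\a)-k\delta$ and $k\in\{0,d(\b)\}$, which
have degree $\deg\s_\a+1$. By (\ref{equa-degree}) this condition means that
either
\begin{itemize}
\item[(a)] $\hgt(\pi-\pi')=1$, or
\item[(b)] $\pi=\a_j+n\delta$ and $\pi'=-\a_i+n\delta$ with $i,j\in J$.
\end{itemize}
Case (a) cannot occur if $\pi=\a_j+n\delta$.

If $\b=\a$, then $d(\b)=2$ and $\hgt(\pi-\pi')$ is even. We get exactly the
terms (b) with $i=j$, with coefficient $2$.

If $\b\neq\a$, then $\scal{\a,\b^\vee}=1$ as $\a$ is short, so that
$\pi-\pi'=\b+k\delta$. Suppose $k>1$. Then $X$ is adjoint and $\b$ is long,
and the height of $\b+k\delta$ is at least $2(2n-1)-(2n-1)$ with $n\geq3$,
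resp.\ $18-11$, resp.\ $12-5$, for $\Delta$ of type $C_n$, resp.\ $F_4$,
resp.\ $G_2$. This is more than $2$, a contradiction. Thus $k\leq1$ and
$\b+k\delta$ is a real affine root. In case (a) it is a simple root $\a_i$,
and $d(\b)=m_i$. In case (b) it is $\a_i+\a_j$, so $i$ and $j$ are adjacent,
$\b$ is short and $d(\b)=1=|a_{ij}|$. Conversely each term of the statement
arises in this way.
\end{proof}

By \cite{Mi}, the equivariant Chevalley formula only differs by a diagonal
term. Specialise the equivariant parameters at an element $\lambda$ of the
Cartan subalgebra. With the natural linearisation, and identifying long roots
with their coroots when $X$ is adjoint, the operator $h*$ becomes
$$H_\lambda\s_\a=H\s_\a-\a(\lambda)\s_\a .$$

\subsection{A representation of the affine algebra}

Consider the space with basis $(u_j)_{j\in J}$ and the symmetric form
$(u_i,u_j)=|a_{ij}|$. The affine Dynkin diagram being a tree, suitable sign
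changes turn $(|a_{ij}|)$ into $(a_{ij})$. The form is therefore positive
semi-definite.

\begin{defi}
(\i) Let $U$ be the quotient of this space by the kernel of the form, let
$N=\dim U$, and let $V=U\oplus\bigoplus_{\a\in\Phi}\C v_\a$. We declare the
$v_\a$ orthonormal and orthogonal to $U$. We give $U$ the weight $0$ and
$v_\a$ the weight $\a$, and we write $v_{\a+n\delta}=v_\a$.

(\i\i) For $i\in I$ we define $f_i\in{\rm End}(V)$ by
$$f_iv_\pi=\begin{cases}
v_{\pi-\a_i}&\textrm{if }\scal{\pi,\a_i^\vee}=1,\\
u_i&\textrm{if }\pi\in\a_i+\Z\delta,\\
0&\textrm{if }\scal{\pi,\a_i^\vee}\leq0,\end{cases}
\qquad
f_iu=\begin{cases}(u,u_i)\,v_{-\a_i}&\textrm{if }i\in J,\\
0&\textrm{if }i\notin J,\end{cases}$$
for $u\in U$. We denote by $e_i$ the transpose of $f_i$, and we set
$$F=\sum_{i\geq1}m_if_i,\qquad E=f_0 .$$
\end{defi}

Note that $e_i=\omega f_i\omega$, where $\omega$ is the involution fixing $U$
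pointwise and exchanging $v_\a$ and $v_{-\a}$.

\begin{lemm}\label{lemm-rep}
We have $[e_i,f_j]=\delta_{ij}\a_i^\vee$, where $\a_i^\vee$ acts through the
weights.
\end{lemm}

\begin{proof}
For $i=j$ this is immediate, since $|\scal{\pi,\a_i^\vee}|\leq1$ unless
$\pi\in\pm\a_i+\Z\delta$. Let $i\neq j$. We must check that
$(f_jv,f_iv')=(e_iv,e_jv')$ for $v$ of weight $\gamma$ and $v'$ of weight
$\gamma'=\gamma+\a_i-\a_j$ modulo $\delta$. As $\a_i-\a_j$ is non zero of
height $0$, it is not a weight of $V$ modulo $\delta$. We may thus assume
$v=v_\gamma$ and $v'=v_{\gamma'}$. Set $n_-=|\gamma-\a_j|^2$ and
$n_+=|\gamma+\a_i|^2$, which are even integers. The left hand side equals
$|a_{ij}|$, $1$ or $0$ according as $n_-=0$, $n_-=2$ or $n_->2$, and the right
hand side depends on $n_+$ in the same way. Now
$$n_-+n_+=4+2(\a_i,\a_j),$$
and $n_-,n_+$ cannot both vanish because $r\geq2$. If $(\a_i,\a_j)=0$, then
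$\{n_-,n_+\}$ is $\{2\}$ or $\{0,4\}$. Otherwise $(\a_i,\a_j)=-1$, so that
$a_{ij}=-1$ and $\{n_-,n_+\}=\{0,2\}$. In each case the two sides agree.
\end{proof}

As $V$ is finite dimensional, the Serre relations follow from the
representation theory of $\mathfrak{sl}_2$. Thus $V$ is a representation of
the derived affine algebra with Cartan matrix $(a_{ij})$.

Let us grade $V$ by the height of the weights, which lies in $[-c,c]$. Then
$V_0=U$. The operator $E$ raises the height by $c$, so $E^3=0$ and its image
is contained in $V_{\geq0}$. The operator $F$ is a principal nilpotent element
of the simple Lie algebra with root system $\Delta$. Hence $F:V_k\to V_{k-1}$
is surjective for $k\leq0$ and injective for $k>0$.

\begin{defi}
Let $\lambda$ act on $V$ through the weights and set $F_\lambda=F-\lambda$.
The Frenkel--Gross connection of $X$ is $d+(F_\lambda+zE)\,dz/z$, on the
trivial bundle with fibre $V$ over $\C^*$.
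\end{defi}

\begin{lemm}\label{lemm-FG}
If $X$ is coadjoint, then $V$ is the simple $\fg$-module with highest weight
$\t$, and $E$ is a highest root vector of $\fg$.
\end{lemm}

\begin{proof}
In this case $N$ is the number of short simple roots of $\Delta$, so $V$ has
the character of the simple module. The non zero operator $E$ has weight $\f$
and commutes with $e_1,\dots,e_r$. It is therefore a highest weight vector of
a copy of $\fg$ in ${\rm End}(V)$. The multiplicity of $\fg$ in
${\rm End}(V)$ is the number of simple roots not orthogonal to $\t$, which is
one.
\end{proof}

For $X$ coadjoint and $\lambda=0$ we thus have exactly the connection of
\cite{FG}. The deformation by $\lambda$ is the one considered in \cite{LT}.
For the other varieties we have the analogous connection for a twisted affine
algebra (compare \cite[Section 5]{FG}). Here is the list, with
$\nu=|\Phi|-cN$. We write $\G_Q$ and $\G_\omega$ for orthogonal and symplectic
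Grassmannians.

$$\begin{array}{c|c|cccc}
X&\textrm{affine type}&c&\dim V&N&\nu\\ \hline
B_n/P_1&B_n^{(1)}&2n-1&2n+1&1&1\\
\G_\omega(2,2n)&C_n^{(1)}&2n-1&n(2n-1)-1&n-1&n-1\\
\G_Q(2,2n)&D_n^{(1)}&2n-3&n(2n-1)&n&n\\
E_6/P_2&E_6^{(1)}&11&78&6&6\\
E_7/P_1&E_7^{(1)}&17&133&7&7\\
E_8/P_8&E_8^{(1)}&29&248&8&8\\
F_4/P_4&F_4^{(1)}&11&26&2&2\\
G_2/P_1&G_2^{(1)}&5&7&1&1\\ \hline
\G_Q(2,2n+1)&A_{2n-1}^{(2)}&2n-2&n(2n-1)&n&0\\
F_4/P_1&E_6^{(2)}&8&27&3&0\\
G_2/P_2&D_4^{(3)}&3&8&2&0\\ \hline
\end{array}$$

\section{Quantum connection and Fourier transform}

In this section we prove Theorem \ref{theo-fourier}.

\subsection{The Chevalley operator}

For $v\in V_{<0}$, let $[v]\in H^*(X,\C)$ be obtained by replacing each $v_\a$
by $\s_\a$. We define a linear map $p:V\to H^*(X,\C)$ by
$$p(v_\a)=\s_\a\ \textrm{ for }\a>0,\qquad
p(v)=[F_\lambda v]\ \textrm{ for }v\in V_{\leq0}.$$
We extend it $\C[q]$-linearly and set $\Psi=p\circ(1-qE)^{-1}$.

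\begin{lemm}\label{lemm-psi}
We have $\Psi(v_\a)=\s_\a$ for $\a>0$, $\Psi(u_j)=H\s_{\a_j}$ for $j\in J$,
and $\Psi(v_\a)=H_\lambda\s_\a$ for $\a<0$.
\end{lemm}

\begin{proof}
We use the identity $\Psi(v)=p(v)+q\Psi(Ev)$ and Proposition
\ref{prop-chevalley}. For $\a>0$ we have $Ev_\a=0$, whence the first formula.

Next, $p(u_j)=\sum_{i\in J\setminus\{0\}}|a_{ij}|\s_{-\a_i}$. If $0\notin J$,
then $Eu_j=0$. If $0\in J$, then
$q\Psi(Eu_j)=|a_{0j}|\,q\s_\f=|a_{0j}|\,\s_{-\a_0}$. This gives the second
formula.

Let $\a<0$. Then $p(v_\a)$ is the part of $H_\lambda\s_\a$ not involving $q$.
If $\a\neq-\f$, then $q\Psi(Ev_\a)$ equals $q\s_{\a+\f}=\s_{\a-\a_0}$ when
$\scal{\a,\a_0^\vee}=1$, and vanishes otherwise. If $\a=-\f=\a_0-\delta$, it
equals $q\Psi(u_0)=qH\s_{\a_0}=H\s_\a$. In both cases this is the remaining
part of $H_\lambda\s_\a$.
\end{proof}

\begin{prop}\label{prop-resolvent}
The map $p$ is surjective. Its kernel has dimension $N$ and is contained in
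$\ker F_\lambda$, with equality for $\lambda=0$. Moreover
$$p\circ(1-qE)^{-1}F_\lambda=H_\lambda\circ p .$$
\end{prop}

\begin{proof}
We claim that $F_\lambda:V_{\leq0}\to V_{<0}$ is surjective. An element of
$V_{-k}$, with $k>0$, can be written $Fv=F_\lambda v+\lambda v$ with
$v\in V_{1-k}$. Since $\lambda v\in V_{1-k}$, and $\lambda v=0$ if $k=1$, the
claim follows by induction on $k$. Thus $p$ is surjective, with kernel
$V_{\leq0}\cap\ker F_\lambda$ of dimension $\dim V-|\Phi|=N$. We have seen
that $\ker F\subset V_{\leq0}$.

It remains to prove $\Psi(F_\lambda v)=H_\lambda p(v)$. For $v\in V_{\leq0}$,
the third formula of Lemma \ref{lemm-psi} gives
$\Psi(F_\lambda v)=H_\lambda[F_\lambda v]$, as required. For $v=v_{\a_j}$ with
$j\geq1$, we have $F_\lambda v=u_j-\a_j(\lambda)v$ and we apply the first two
formulas. For $v=v_\a$ with $\a$ positive and not simple, we have
$F_\lambda v\in V_{>0}$ and $\scal{\a,\a_0^\vee}\leq0$, so the equality is
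Proposition \ref{prop-chevalley}.
\end{proof}

\subsection{Fourier transform}

Let $\mathcal N$ be the module over the Weyl algebra
$\C\langle z,\partial_z\rangle$ generated by the vector space $V$, with
relations
$$z\partial_z\cdot v=F_\lambda v+z\cdot Ev\qquad(v\in V).$$
Its restriction to $\C^*$ is the Frenkel--Gross connection. Its Fourier
transform $\widehat{\mathcal N}$ is the same space, viewed as a
$\C\langle t,\partial_t\rangle$-module through $t=\partial_z$ and
$\partial_t=-z$. Any other holonomic extension of the connection to the affine
line has the same composition factors as $\mathcal N$, up to modules supported
at $0$, and these are transformed into trivial connections.

\begin{prop}\label{prop-fourier}
Set $q=1/t$ and let $\mathcal Q_\lambda$ be the connection
$d+H_\lambda\,dq/q$. There is an exact sequence of connections on $\C^*$
$$0\to(\mathcal O,d)^{\oplus N}\to\widehat{\mathcal N}[t^{-1}]\to
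\mathcal Q_\lambda\to0 .$$
\end{prop}

\begin{proof}
We have $z=q^2\partial_q$ and $\partial_z=q^{-1}$. After multiplication on the
left by $q^{-1}$, the relations read
$$q\partial_q\cdot(q^{-1}v-Ev)=q^{-1}F_\lambda v .$$
For $v\in V[q^{\pm1}]$, set $v'=q^{-1}(1-qE)v$. As $E$ is nilpotent, this is
an invertible change of generators over $\C[q^{\pm1}]$. The relations become
$$q\partial_q\cdot v'=\big((1-qE)^{-1}F_\lambda v\big)'\qquad(v\in V).$$
Therefore $\widehat{\mathcal N}[t^{-1}]$ is the trivial bundle with fibre $V$
and connection $d+(1-qE)^{-1}F_\lambda\,dq/q$. By Proposition
\ref{prop-resolvent}, the constant map $p$ is a horizontal surjection onto
$\mathcal Q_\lambda$, and the constant sections in $\ker p$ are flat.
\end{proof}

This completes the proof of Theorem \ref{theo-fourier}.

\begin{rema}
On power series, this transform is $\sum a_dz^d\mapsto\sum d!\,a_dq^d$. The
factor $d!$ is the one that the quantum Lefschetz principle attaches to a
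hyperplane section. A coadjoint non adjoint variety is indeed a hyperplane
section of a minuscule variety (see \cite[Section 3]{CP}), so that in this
case Theorem \ref{theo-fourier} could be expected from \cite{GM} and
\cite{LT}. The theorem shows that adjoint varieties behave in the same way,
without any ambient variety.
\end{rema}

\subsection{Irreducible components}

\begin{coro}\label{coro-irred}
Let $X$ be coadjoint. Then $\mathcal Q_0$ is the restriction to $\C^*$ of the
Fourier transform of the middle extension of the Frenkel--Gross connection. It
is irreducible, except in the following cases, where it is a direct sum of
irreducible connections with the given ranks:
$$\begin{array}{c|ccc}
\textrm{Type}&D_4&D_n,\ n\geq5&E_6\\ \hline
\textrm{Ranks}&12,\ 6,\ 6&2(n-1)^2,\ 2n-2&48,\ 24
\end{array}$$
\end{coro}

\begin{proof}
By Lemma \ref{lemm-FG} we may use the results of \cite{FG}. The connection has
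slopes less than $1$ at infinity. Its differential Galois group is the image
of $G$, except in types $B_3$, $D_4$, $D_n$ with $n\geq5$ and $E_6$, where it
has type $G_2$, $G_2$, $B_{n-1}$ and $F_4$ respectively (see
\cite[Section 13]{FG}). Thus it acts irreducibly on $V$ outside types $D$ and
$E_6$. In these types its Lie algebra is the subalgebra fixed by the diagram
automorphisms, which contains $F$ and $E$.

Let $V=\bigoplus V^{(k)}$ be a decomposition into irreducible modules for this
group. It induces decompositions $\mathcal N=\bigoplus\mathcal N^{(k)}$ and
$\mathcal Q_0=\bigoplus\mathcal Q^{(k)}$, where $\mathcal Q^{(k)}$ has the
same rank as the restriction of $F$ to $V^{(k)}$. The middle extension
$\mathcal M$ of the connection on $V^{(k)}$ is a simple subquotient of
$\mathcal N^{(k)}$.

For a holonomic module whose only finite singularity is a regular one at $0$,
and whose slopes at infinity are less than $1$, the rank of the Fourier
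transform is the dimension of the vanishing cycles at $0$
\cite[Chapter V]{Ma}. For $\mathcal M$ this is the rank of
$\exp(2i\pi F)-1$ on $V^{(k)}$, which is the rank of $\mathcal Q^{(k)}$.
Moreover $\widehat{\mathcal M}$ is simple, and it is not trivial on $\C^*$
since $\mathcal M$ is not supported at $0$. By Proposition
\ref{prop-fourier}, its restriction to $\C^*$ is a subquotient of
$\mathcal Q^{(k)}$, hence is isomorphic to it. The ranks follow from the
dimensions of the $V^{(k)}$ and of their zero weight spaces.
\end{proof}

\section{Eigenvalues of the hyperplane class}

From now on $\lambda=0$.

\subsection{A family of Hermitian forms}

\begin{defi}\label{defi-mass}
(\i) Let $\zeta$ be the multiplicative character of the root lattice of
$\Delta$ such that $\zeta(\a_i)=n_i/m_i$, and let $\kappa=\zeta(\f)$.

(\i\i) The mass matrix is the positive definite endomorphism
$M_U:u\mapsto\sum_{i\in J}n_i(u,u_i)u_i$ of $U$. Its eigenvalues
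$\mu_1,\dots,\mu_N$ are the non zero eigenvalues of the matrix
$(n_i|a_{ij}|)_{i,j\in J}$.
\end{defi}

For $z\in\C^*$ we set
$$\Lambda(z)=F+zE,\qquad\Lambda'(z)=\sum_{i\geq1}n_ie_i+z^{-1}e_0,$$
and we define $s>0$ by $\kappa s^{c+1}=|z|^2$. Consider the Hermitian
extension of the form on $V$, linear in the first variable. We denote by
$\scal{\ ,\ }_z$ the form obtained by multiplying it by
$\zeta(\t-\gamma)s^{\hgt(\t-\gamma)}$ on the space of weight $\gamma$.

\begin{lemm}\label{lemm-normal}
The adjoint of $\Lambda(z)$ for $\scal{\ ,\ }_z$ is $s\Lambda'(z)$. These two
operators commute, and $\Lambda(z)\Lambda'(z)$ restricts to $M_U$ on $U$.
\end{lemm}

\begin{proof}
For $i\geq1$ the adjoint of $f_i$ is $s\zeta(\a_i)e_i$. The adjoint of $f_0$,
which adds $\f$ to the weights, is $\kappa^{-1}s^{-c}e_0=s|z|^{-2}e_0$. This
proves the first assertion. By Lemma \ref{lemm-rep} we have
$[\Lambda'(z),\Lambda(z)]=\sum_{i\in I}m_in_i\a_i^\vee$, which vanishes by
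definition of the $n_i$. Finally, for $u\in U$, the vector $f_ie_ju$ equals
$(u,u_i)u_i$ if $i=j\in J$, and vanishes otherwise.
\end{proof}

\subsection{Proof of Theorem \ref{theo-spectrum}}

We grade $V$ by the height modulo $c+1$. The piece of degree $0$ is $U$, and
$\Lambda(z)$ has degree $-1$. By Lemma \ref{lemm-normal}, $\Lambda(z)$ is
diagonalisable and is injective on $U$. Hence $V$ is the direct sum of its
kernel and its image, both are graded, and $U$ lies in the image. The graded
pieces of the image are permuted cyclically, so they all have dimension $N$.
The kernel therefore has dimension $\dim V-(c+1)N=\nu$.

A monomial of length $c+1$ in $F$ and $E$ preserves the height only if it
contains $E$ exactly once. Thus $\Lambda(z)^{c+1}$ restricts on $U$ to $zB$,
with $B$ independent of $z$. If $b_1,\dots,b_N$ are the eigenvalues of $B$, we
get
$$\det(x-\Lambda(z))=x^\nu\prod_k(x^{c+1}-b_kz).$$
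The transpose of $\Lambda(1)$ is $\omega\Lambda(1)\omega$, and $\omega$ is the
identity on $U$. So $B$ is real symmetric. Lemma \ref{lemm-normal} for $z=1$
then gives $B^2=(sM_U)^{c+1}=\kappa^{-1}M_U^{c+1}$.

Finally, since $\det(1-qE)=1$, we have
$$\det\big(x-(1-qE)^{-1}F\big)=\det(x-\Lambda(qx))
=x^{\nu+N}\prod_k(x^c-b_kq).$$
By Proposition \ref{prop-resolvent}, dividing by $x^N$ gives the
characteristic polynomial of $H$. \qed

\begin{exam}
For $E_8/P_8$ we have $\kappa=2^{26}3^{12}5^5$, and the $\mu_k$ are
proportional to the squares of the radii of the eight circles on which the
roots of $E_8$ project in the Coxeter plane \cite{K2}. The $232$ non zero
eigenvalues of $h$ thus form eight regular $29$-gons, whose radii are
proportional to the powers $30/29$ of these radii.
\end{exam}

\section{Strange duality}

Let $\t'=\t-\scal{\t,\f^\vee}\f$, and consider the degree zero class
$$M=q^{-\scal{\t,\f^\vee}}\,h*\s_{\t'} .$$
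For $X$ adjoint this is $q^{-2}h*\pt$. We denote by $\cA$ the specialisation
of $QH^*(X,\C)$ at $q=1$. It is graded modulo $c$, and the linear form
$\int$, the coefficient of $\pt$, satisfies
$\int\s_\a*\s_\b^\vee=\delta_{\a\b}$.

\subsection{Conjugating a point of the spectrum}

We fix a point $x$ of ${\rm Spec}\,\cA$ such that $\eta=h(x)\neq0$. We define
$s>0$ by $\kappa s^{c+1}=|\eta|^2$, and we set
$$\mu=\kappa s^c,\qquad
w_\a=\zeta(\t-\a)\,s^{\deg\s_\a}\mu^{-\epsilon(\a)},\qquad
a=\sum_{\a\in\Phi}\frac{\overline{\s_\a(x)}}{w_\a}\,\s_\a\in\cA .$$
We shall see that $a$ is proportional to the idempotent of $x$.

\begin{lemm}\label{lemm-eigen}
We have $h*a=\eta a$, $\s_{\t'}(x)=\bar\eta/s$ and $M(x)=\mu$. Moreover $\mu$
is one of the $\mu_k$.
\end{lemm}

\begin{proof}
Let $\psi$ be the linear form $v\mapsto\Psi(v)(x)$ on $V$. Proposition
\ref{prop-resolvent} reads $\Psi F=H\Psi(1-E)$, so that
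$\psi\circ\Lambda(\eta)=\eta\psi$. Write $\psi=\scal{\,\cdot\,,y}_\eta$. As
$\Lambda(\eta)$ is normal, we have $\Lambda(\eta)y=\eta y$, that is
$$Fy=\eta(1-E)y .$$
Applying Proposition \ref{prop-resolvent} again gives $h*p(y)=\eta\,p(y)$.

Let us check that $p(y)=a$. The coefficient of $v_\a$ in $y$ is
$y_\a=\overline{\psi(v_\a)}/\scal{v_\a,v_\a}_\eta$. For $\a>0$, the
coefficient of $\s_\a$ in $p(y)$ is $y_\a=\overline{\s_\a(x)}/w_\a$. For
$\a<0$, it is the coefficient of $v_\a$ in $Fy$. Since the image of $E$ lies
in $V_{\geq0}$, this is $\eta y_\a$, and Lemma \ref{lemm-psi} gives
$$\eta y_\a=\frac{|\eta|^2\,\overline{\s_\a(x)}}
{\zeta(\t-\a)\,s^{\deg\s_\a+1}}=\frac{\overline{\s_\a(x)}}{w_\a}.$$

By Lemma \ref{lemm-normal} we also have
$\psi\circ\Lambda'(\eta)=(\bar\eta/s)\psi$. Let us evaluate this at $v_\t$. We
have $\psi(v_\t)=1$ and $\Lambda'(\eta)v_\t=\eta^{-1}e_0v_\t$, where $e_0v_\t$
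is $u_0$ if $\f=\t$ and $v_{\t'}$ otherwise. In both cases Lemma
\ref{lemm-psi} gives $\psi(e_0v_\t)=\eta\,\s_{\t'}(x)$. Hence
$\s_{\t'}(x)=\bar\eta/s$ and $M(x)=|\eta|^2/s=\mu$. Finally
$|\eta|^{2c}=\mu^{c+1}/\kappa$, so the last assertion follows from Theorem
\ref{theo-spectrum}.
\end{proof}

The non zero eigenvalues of $h$ need not be simple. To deal with this we adapt
an argument of \cite[Section 6.3]{CP}, based on the following special case of
\cite[Proposition 11.2]{LS}.

\begin{fact}\label{fact-point}
If $X$ is adjoint and $i\in J\setminus\{0\}$, then
$\pt*\s_{-\a_i}=n_iq^2\s_{\a_i}$.
\end{fact}

\begin{lemm}\label{lemm-common}
We have $b*a=b(x)\,a$ for all $b\in\cA$.
\end{lemm}

\begin{proof}
Assume first that $X$ is not adjoint. Then $J$ is a diagram of type $A$, the
$u_j$ form a basis of $U$, and in this basis $M_U$ is tridiagonal with non
zero entries next to the diagonal. The $\mu_k$ are therefore distinct, and
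$\eta$ is a simple eigenvalue of $h$ by Theorem \ref{theo-spectrum}. Its
eigenline is the local factor of $\cA$ at $x$, and the result follows.

Assume now that $X$ is adjoint. The subalgebra $\cA^0$ of degree $0$ has the
basis $(\s_{-\a_i})_{i\in J}$, where $\s_{-\a_0}=1$. The diagram automorphism
$-w_0$ induces an automorphism of $X$. Thus $\s_\a\mapsto\s_{-w_0(\a)}$
extends to an antilinear ring involution $b\mapsto b^\dagger$. For
$b,b'\in\cA^0$ set
$$\{b,b'\}=\int b*b'^{\dagger}*\pt .$$
By Fact \ref{fact-point} we have $\{\s_{-\a_i},\s_{-\a_j}\}=n_i\delta_{ij}$
for $i,j\in J$. So this is a positive definite Hermitian form. For this form
multiplication by $b$ has multiplication by $b^\dagger$ as its adjoint, and is
therefore normal.

Let $a=\sum_ka_k$ be the decomposition of $a$ by degrees modulo $c$. We have
$w_\t=1$, and $w_{-\a_i}=\kappa n_is^c/\mu=n_i$ for $i\in J\setminus\{0\}$.
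Hence $\{b,a_0\}=b(x)$ for all $b\in\cA^0$. It follows that
$$\{b',b^\dagger*a_0\}=\{b*b',a_0\}=b(x)\{b',a_0\},$$
so $b^\dagger*a_0=\overline{b(x)}\,a_0$. By normality, $b*a_0=b(x)\,a_0$.

Since $h*a=\eta a$, we have $a_k=\eta^{-k}h^k*a_0$, and the lemma holds for
$b\in\cA^0$. For $b$ of degree $k\in[1,c-1]$, apply it to $h^{c-k}*b$ and
divide by $\eta^{c-k}$.
\end{proof}

\begin{prop}\label{prop-duality}
The point $x$ is reduced, $\pt(x)\neq0$, $M(x)>0$, and for all $\a\in\Phi$
$$\overline{\s_\a(x)}=\zeta(\t-\a)
\left(\frac{M(x)}{\kappa}\right)^{\deg\s_\a/c}
M(x)^{-\epsilon(\a)}\,\frac{\s_\a^\vee(x)}{\pt(x)}.$$
\end{prop}

\begin{proof}
By Lemma \ref{lemm-common}, the maximal ideal of $x$ annihilates $a$. But
$a(x)=\sum|\s_\a(x)|^2/w_\a>0$, so $a$ is a unit at $x$, and $x$ is reduced.

The coefficient of $\s_\a$ in $a$ is $\int a*\s_\a^\vee=\s_\a^\vee(x)\int a$.
For $\a=\t$ this reads $1=\pt(x)\int a$. Therefore
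$\overline{\s_\a(x)}=w_\a\,\s_\a^\vee(x)/\pt(x)$. We conclude with Lemma
\ref{lemm-eigen}, which gives $\mu=M(x)$ and $s=(M(x)/\kappa)^{1/c}$.
\end{proof}

\subsection{The involution}

By Proposition \ref{prop-duality}, $\cA[h^{-1}]$ is the algebra of functions
on a finite set which is stable under complex conjugation. Composition with
conjugation is an algebra involution, and it reverses the degrees modulo $c$.
As in \cite{CMP3}, it lifts uniquely to a degree reversing involution $\iota$
of $QH^*(X,\C)[q^{-1},h^{-1}]$, with $\iota(q)=q^{-1}$. Since $M$ has degree
zero and positive values, its real powers are well defined polynomials in $M$.
Proposition \ref{prop-duality} now says that
\begin{equation}\label{equa-iota}
\iota(\s_\a)=\zeta(\t-\a)\,(M/\kappa)^{\deg\s_\a/c}*M^{-\epsilon(\a)}
*\s_\a^\vee*\pt^{-1},
\end{equation}
both sides being homogeneous of degree $-\deg\s_\a$.

\begin{proof}[Proof of Theorem \ref{theo-duality}]
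If $X$ is adjoint and not coadjoint, then $\nu=0$. By Theorem
\ref{theo-spectrum}, $h$ is already invertible in $QH^*(X,\C)[q^{-1}]$, and
$\iota$ is the involution of \cite{CP}. Since $\hgt\t=c$, Fact
\ref{fact-classes} gives $\epsilon(\a)=\lfloor\deg\s_\a/c\rfloor$. The theorem
is thus (\ref{equa-iota}), with $\zeta_{\s_\a}=\zeta(\t-\a)$.
\end{proof}

The only irrational factor in (\ref{equa-iota}) is a power of
$(M/\kappa)^{1/c}$. Removing it gives a strange duality defined over $\Q$.

\begin{coro}
For $X$ adjoint or coadjoint, the formulas
$$q\mapsto\kappa\,q^{-1}M^{-1},\qquad
\s_\a\mapsto\zeta(\t-\a)\,M^{-\epsilon(\a)}*\s_\a^\vee*\pt^{-1}$$
define an algebra involution of $QH^*(X,\Q)[q^{-1},h^{-1}]$.
\end{coro}

\begin{proof}
This map sends a class $b$ of degree $d$ to $(M/\kappa)^{-d/c}*\iota(b)$. It
is multiplicative, and it is an involution because $\iota$ reverses the
degrees and fixes the powers of $M$. The formulas show that it is defined over
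$\Q$.
\end{proof}

\begin{exam}
For $X$ adjoint, Lemma \ref{lemm-eigen} gives
$\iota(h)=q^{-2}(M/\kappa)^{1/c}*\pt$.

For $G_2/P_2$ we have $\kappa=4/3$, and the values of $M$ are $3\pm\sqrt3$.
Theorem \ref{theo-spectrum} gives $b_k^2=189\pm108\sqrt3$. This agrees with
the relation $h^6-18qh^3-27q^2=0$ of \cite{CP}, from which $b_k=9\pm6\sqrt3$.

For $F_4/P_1$ we have $\kappa=54$, and the values of $M$ are the roots of
$\mu^3-12\mu^2+36\mu-24$. These are the numbers $4+4\cos(k\pi/9)$ for
$k=1,5,7$.
\end{exam}

\begin{thebibliography}{BFKL}

\bibitem[BFKL]{BFKL} G.~Benkart, I.~Frenkel, S.-J.~Kang, H.~Lee, \emph{Level 1
perfect crystals and path realizations of basic representations at $q=0$},
Int. Math. Res. Not. (2006).

\bibitem[CMP2]{CMP2} P.-E.~Chaput, L.~Manivel, N.~Perrin, \emph{Quantum
cohomology of minuscule homogeneous spaces II. Hidden symmetries}, Int. Math.
Res. Not. (2007).

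\bibitem[CMP3]{CMP3} P.-E.~Chaput, L.~Manivel, N.~Perrin, \emph{Quantum
cohomology of minuscule homogeneous spaces III. Semi-simplicity and
consequences}, Canad. J. Math. 62 (2010).

\bibitem[CP]{CP} P.-E.~Chaput, N.~Perrin, \emph{On the quantum cohomology of
adjoint varieties}, Proc. Lond. Math. Soc. 103 (2011), arXiv:0904.4824.

\bibitem[FG]{FG} E.~Frenkel, B.~Gross, \emph{A rigid irregular connection on
the projective line}, Ann. of Math. 170 (2009).

\bibitem[FLO]{FLO} A.~Fring, H.~C.~Liao, D.~Olive, \emph{The mass spectrum and
coupling in affine Toda theories}, Phys. Lett. B 266 (1991).

\bibitem[FW]{FW} W.~Fulton, C.~Woodward, \emph{On the quantum product of
Schubert classes}, J. Algebraic Geom. 13 (2004).

\bibitem[Ge]{Ge} M.~Geck, \emph{On the construction of semisimple Lie algebras
and Chevalley groups}, Proc. Amer. Math. Soc. 145 (2017).

\bibitem[GM]{GM} V.~Golyshev, L.~Manivel, \emph{Quantum cohomology and the
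Satake isomorphism}, arXiv:1106.3120.

\bibitem[HNY]{HNY} J.~Heinloth, B.~C.~Ng\^o, Z.~Yun, \emph{Kloosterman sheaves
for reductive groups}, Ann. of Math. 177 (2013).

\bibitem[K1]{K1} B.~Kostant, \emph{The principal three-dimensional subgroup
and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81
(1959).

\bibitem[K2]{K2} B.~Kostant, \emph{Experimental evidence for the occurrence of
$E_8$ in nature and the radii of the Gosset circles}, Selecta Math. 16 (2010).

\bibitem[LS]{LS} T.~Lam, M.~Shimozono, \emph{Quantum cohomology of $G/P$ and
homology of affine Grassmannian}, Acta Math. 204 (2010).

\bibitem[LT]{LT} T.~Lam, N.~Templier, \emph{The mirror conjecture for
minuscule flag varieties}, Duke Math. J. 173 (2024), arXiv:1705.00758.

\bibitem[Ma]{Ma} B.~Malgrange, \emph{\'Equations diff\'erentielles \`a
coefficients polynomiaux}, Progress in Math. 96, Birkh\"auser, 1991.

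\bibitem[Mi]{Mi} L.~Mihalcea, \emph{On equivariant quantum cohomology of
homogeneous spaces: Chevalley formulae and algorithms}, Duke Math. J. 140
(2007).

\bibitem[PS]{PS} N.~Perrin, M.~Smirnov, \emph{On the big quantum cohomology of
coadjoint varieties}, arXiv:2112.12436.

\bibitem[Z]{Z} X.~Zhu, \emph{Frenkel--Gross' irregular connection and
Heinloth--Ng\^o--Yun's are the same}, Selecta Math. 23 (2017).

\end{thebibliography}

\end{document}
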